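\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathcal{E}^\star}
\newcommand{\tu}{\bigtriangleup}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}

\begin{document}
\title{The six spaces of ends of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; secondary 03E75, 06E15, 20E06, 51F30}

\begin{abstract}
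We classify the spaces of ends of countable groups up to homeomorphism. There are exactly six: the four that occur for finitely generated groups, the one shared by all infinite locally finite groups, and that of the free group of countably infinite rank. This sharpens Cornulier's alternative for countable groups and answers one of his questions. The same list is complete for $\sigma$-compact locally compact groups, and for all coarsely homogeneous proper metric spaces.

The classification fails in every uncountable cardinal $\kappa$: the groups of cardinal $\kappa$ have $2^\kappa$ pairwise non-homeomorphic spaces of ends.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Freudenthal and Hopf \cite{Fr,Hop}, the space of ends of a finitely generated group has at most two points or is a Cantor space. We determine what has to be added to this list when finite generation is dropped. The definitions and the earlier work are recalled in \S\ref{i_back}, and the results are stated from \S\ref{i_count} on.

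\subsection{Background}\label{i_back}

A subset $Y$ of a group $G$ is {\bf commensurated} if $gY\tu Y$ is finite for all $g\in G$. These subsets form a Boolean algebra $A(G)$, and we write $B(G)$ for its quotient by the ideal of finite sets. Following Specker \cite{Sp}, the {\bf space of ends} $\E(G)$ is the Stone dual of $B(G)$. Thus an end is an ultrafilter of $A(G)$ with no finite member. A map $F$ from $G$ to a set is {\bf almost invariant} if, for each $g\in G$, we have $F(gx)=F(x)$ for all but finitely many $x$. The group is {\bf tamely-ended} if all such maps have finite image.

The groups with more than one end were determined by Stallings, Holt and Dicks--Dunwoody \cite[Theorem IV.6.10]{DD}: they either split nontrivially over a finite subgroup, and then contain an element of infinite order, or are countably infinite and locally finite. In the second case the space of ends is a Parovi\v{c}enko space (Protasov \cite{Pro}), and it does not depend on the group (Banakh--Zarichnyi \cite{BZ}). We set
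\[\Pi=\E\Big(\bigoplus_{\N}\Z/2\Z\Big),\qquad \Omega=\E(F_\infty),\]
where $F_\infty$ is the free group of countably infinite rank. The general case was studied by Cornulier.

\begin{thm}[{Cornulier \cite[Theorems 1.12--1.15]{Cor}}]\label{t_cor}
Let $G$ be a countable group. Either $G$ is tamely-ended and $\E(G)$ is metrizable, or $G$ is not tamely-ended and $\E(G)$ maps continuously onto the Stone--\v Cech compactification $\beta\N$. If $\E(G)$ is metrizable and infinite, it is a Cantor space. It fails to be separable exactly when $G$ is infinite and locally finite. The space $\Omega$ is not metrizable.
\end{thm}

This leaves undetermined the spaces of ends that are separable and not metrizable. Cornulier asked how many there are, noting that the answer lies between $1$ and $2^{\aleph_0}$ \cite[Question 1.19]{Cor}. Even the comparison of $F_\infty$ with the free product of countably many copies of $\Z^2$ was left open. Later, Ma, Rashed and Dydak \cite{MD,MRD} developed the theory of these ends in the language of coarse geometry.

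\subsection{Results for countable groups}\label{i_count}

We show that the answer is $1$. The second half of Cornulier's alternative therefore consists of just two spaces.

\begin{thm}[\S\ref{s_six}]\label{t_main}
For a countable group $G$, exactly one of the following holds:
\begin{enumerate}
\item $\E(G)$ has $0$, $1$ or $2$ points, or is a Cantor space;
\item $G$ is infinite and locally finite, and $\E(G)$ is homeomorphic to $\Pi$;
\item\label{main3} $\E(G)$ is homeomorphic to $\Omega$.
\end{enumerate}
In case (\ref{main3}), some bijection $G\to F_\infty$ carries $A(G)$ onto $A(F_\infty)$.
\end{thm}

For example, the free product of any infinite sequence of nontrivial countable groups has space of ends $\Omega$, since it is not tamely-ended \cite[Proposition 5.1]{Cor}. The second part of the next corollary answers the question \cite[Question 1.22]{Cor} about $B(G)$, for countable groups.

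\begin{cor}[\S\ref{s_six}]\label{c_omega}
Every nonempty clopen subset of $\Omega$ is homeomorphic to $\Omega$. For a countable group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has infinitely many ends and is not locally finite;
\item $B(G)$ has a countably infinite quotient;
\item $B(G)$ is the union of an increasing sequence of proper subalgebras.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{t_main} uses no splitting theorem. At each scale we cut $G$ into the pieces that commensurated sets cannot separate at that scale, and we match these pieces with those of $F_\infty$, one scale after another. The matching is a back-and-forth argument, in the tradition of the Knaster--Reichbach extension theorem \cite{KR}. Arguments of this kind were used for boundaries of finitely generated free products by Martin--\'Swi\k{a}tkowski \cite{MS} and Chakraborty--Tomar \cite{CT}.

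\subsection{Results for locally compact groups and metric spaces}

The space of ends makes sense for metric spaces and for locally compact groups; see \S\ref{s_prel}. Our argument needs only a weak form of homogeneity.

\begin{defn}\label{d_hom}
A nonempty metric space $X$ is {\bf coarsely homogeneous} if there is a nondecreasing function $\varphi:[0,\infty)\to(0,\infty)$ with the following property. For all $x,y\in X$ there are maps $f,f':X\to X$ such that $f(x)=y$, both maps send points at distance $\le r$ to points at distance $\le\varphi(r)$ for every $r$, and $ff'$ and $f'f$ move every point by at most $\varphi(0)$.
\end{defn}

\begin{thm}[\S\ref{s_six}]\label{t_coarse}
Let $X$ be a $\sigma$-compact locally compact group, or a coarsely homogeneous proper metric space. Then $\E(X)$ has at most two points, or is homeomorphic to the Cantor space, to $\Pi$, or to $\Omega$.
\end{thm}

For coarsely geodesic spaces only the four classical types occur. A Freudenthal--Hopf theorem in that setting is due to \'Alvarez L\'opez and Candel \cite[Theorem 6.39]{AC}.

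\subsection{Results for uncountable groups}

An uncountable group can be tamely-ended and have a non-metrizable space of ends \cite[\S 5]{Cor}. The other equivalence in Theorem \ref{t_cor} does survive.

\begin{thm}[\S\ref{s_tame}]\label{t_tame}
An arbitrary group $G$ is tamely-ended if and only if $\E(G)$ admits no continuous map onto $\beta\N$.
\end{thm}

The classification, on the other hand, fails as badly as the number of groups allows.

\begin{thm}[\S\ref{s_many}]\label{t_many}
Let $\kappa$ be an infinite cardinal. The number of homeomorphism types of spaces of ends of groups of cardinal $\kappa$ is $5$ if $\kappa=\aleph_0$, and is $2^\kappa$ otherwise. For uncountable $\kappa$, torsion-free groups already give $2^\kappa$ types.
\end{thm}

This holds in ZFC, for singular as well as regular $\kappa$. We encode stationary sets by ladder systems, a method familiar from Shelah's work on abelian groups (see \cite{Sh,EM}). The relations along a ladder are modelled on a group of Kurosh \cite{Kur}. The main task is to recover the ladders from the topology alone. As a by-product, Kurosh's group turns out to answer \cite[Question 1.21]{Cor} negatively (Remark \ref{r_kurosh}).

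\section{Preliminaries}\label{s_prel}

We say that a set $Y$ {\bf splits} a set $C$ if both $C\cap Y$ and $C\smallsetminus Y$ are nonempty. If $A$ is a Boolean algebra of sets, $A|_C=\{Y\cap C:Y\in A\}$ is its algebra of traces on $C$.

Let $X$ be a metric space. For $Y\subset X$ and $r\ge0$, put
\[\partial_rY=\{(x,y)\in Y\times(X\smallsetminus Y):d(x,y)\le r\}.\]
Call $Y$ {\bf commensurated} if $\partial_rY$ is bounded for every $r$; these are the coarsely clopen sets of \cite{MRD}. They form a Boolean algebra $A(X)$, and $\E(X)$ is the Stone dual of its quotient by the bounded sets. Taking preimages shows that $\E(X)$ is invariant under coarse equivalence. Coarse homogeneity is invariant too: conjugate the maps $f,f'$ by the equivalence, and correct the first one at a single point.

Call $X$ {\bf boundedly finite} if its bounded subsets are finite. A proper metric space is coarsely equivalent to a boundedly finite one, namely a maximal $1$-separated subset.

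Let $G$ be a $\sigma$-compact locally compact group. Its space of ends is defined from the subsets $Y$ such that $KY\smallsetminus Y$ is relatively compact for all compact $K$, taken modulo relatively compact sets \cite{Sp,Cor}. Write $G=\bigcup_{n\ge1}K_n$, where the $K_n$ are compact symmetric neighborhoods of $1$ with $K_nK_n\subset K_{n+1}$. For $x\ne y$ put
\begin{equation}\label{e_metric}
d(x,y)=\min\{n\ge1:xy^{-1}\in K_n\}.
\end{equation}
This is a right-invariant metric whose bounded sets are the relatively compact ones, and the two definitions of $\E(G)$ agree. A maximal subset with pairwise distances $>1$ is boundedly finite and coarsely equivalent to $G$. So it suffices to prove Theorem \ref{t_coarse} for boundedly finite, coarsely homogeneous spaces. If $G$ is discrete, then $(G,d)$ is itself such a space.

\begin{defn}
Let $X$ be boundedly finite and $r\ge 0$. Write $x\sim_ry$ if no $Y\in A(X)$ with $\partial_rY=\emptyset$ splits $\{x,y\}$. The classes of this equivalence relation are the {\bf $r$-blocks}.
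\end{defn}

Blocks grow with $r$, and points at distance $\le r$ lie in the same $r$-block. The counting argument in the next lemma is the one used in \cite[\S 3]{Cor}.

\begin{lem}\label{l_block}
Each $Y\in A(X)$ splits only finitely many $r$-blocks. For each $r$-block $C$, the algebra $A(X)|_C$ is countable.
\end{lem}
\begin{proof}
Let $C_1,\dots,C_k$ be the $r$-blocks containing a pair from the finite set $\partial_rY$, and let $C$ be any other $r$-block. The commensurated sets $Z$ with $\partial_rZ=\emptyset$ form a Boolean algebra that separates the $r$-blocks. So one of them contains $C$ and misses $C_1,\dots,C_k$. For this $Z$ we have $\partial_r(Y\cap Z)=\emptyset$. Hence $Y\cap Z$ does not split $C$, and neither does $Y$.

If $\partial_rY=\partial_rY'$, then $\partial_r(Y\tu Y')=\emptyset$. So on any $r$-block the traces of $Y$ and $Y'$ are equal or complementary. There are only countably many possibilities for $\partial_rY$, which gives the second assertion.
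\end{proof}

\section{Uniqueness of layered algebras}\label{s_layer}

\begin{defn}
Let $X$ be a nonempty countable set, and $A$ a Boolean algebra of subsets of $X$ containing the finite sets. A {\bf layering} of $(X,A)$ is a sequence of partitions of $X$ into infinite sets, called {\bf $n$-cells} ($n\ge0$), such that each $n$-cell lies in an $(n+1)$-cell, any two points lie in a common cell, and:
\begin{enumerate}[(L1)]
\item $A|_C$ is countable for every cell $C$;
\item a set $Y\subset X$ is in $A$ if and only if $Y\cap C\in A|_C$ for every cell $C$ and, for every $n$, it splits only finitely many $n$-cells;
\item any two distinct $n$-cells are separated by a member of $A$ that is a union of $n$-cells;
\item if $C$ is an $(n+1)$-cell, no infinite member of $A|_C$ is contained in an $n$-cell.
\end{enumerate}
\end{defn}

\begin{thm}\label{t_layer}
If $(X,A)$ and $(X',A')$ admit layerings, then some bijection $X\to X'$ carries $A$ onto $A'$.
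\end{thm}

\begin{lem}\label{l_inf}
Let $C$ be an $(n+1)$-cell of a layering. Every infinite $Y\in A|_C$ contains infinitely many $n$-cells, and is the disjoint union of two infinite members of $A|_C$.
\end{lem}
\begin{proof}
Suppose that $Y$ contains only finitely many $n$-cells. By (L2) it meets only finitely many, and by (L3) its intersection with each of them belongs to $A|_C$. One of these intersections is infinite, contradicting (L4). For the second assertion, separate two $n$-cells contained in $Y$ by (L3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_layer}]
For $n\ge1$, an {\em isomorphism} from an $n$-cell $C\subset X$ to an $n$-cell $C'\subset X'$ will mean a bijection that carries $A|_C$ onto $A'|_{C'}$ and carries $k$-cells onto $k$-cells for $1\le k\le n$. Its restrictions to these $k$-cells are again isomorphisms.

\smallskip
{\em Step 1: any two $1$-cells $C\subset X$ and $C'\subset X'$ are isomorphic.}
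This is a case of Pe\l czy\'nski's uniqueness theorem for compactifications of $\N$ \cite{Pel}; we recall the argument. Suppose that $Y\in A|_C$ and $Y'\in A'|_{C'}$ have the same cardinal. By Lemma \ref{l_inf}, any partition of one of them into two members of the algebra can be matched by a partition of the other with the same cardinals. The two algebras are countable, so a back-and-forth construction gives a Boolean isomorphism between them. It maps singletons to singletons, and is therefore induced by a bijection $C\to C'$.

\smallskip
{\em Step 2: let $n\ge1$, and assume that every $n$-cell of $X$ is isomorphic to every $n$-cell of $X'$. Then every isomorphism between $n$-cells extends to an isomorphism between the $(n+1)$-cells $C$ and $C'$ containing them.}

In this step ``cell'' means ``$n$-cell''. A {\em stage} consists of two things. The first is a bijection $\psi:U\to U'$ between finite unions of cells $U\subset C$ and $U'\subset C'$, mapping each cell isomorphically onto a cell. The second is a pair of finite partitions $(Y_j)_{j\in J}$ of $C$ and $(Y'_j)_{j\in J}$ of $C'$ into members of $A|_C$ and $A'|_{C'}$, with empty parts allowed. We require that for all $j$:
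\begin{enumerate}[(a)]
\item $Y_j$ splits no cell outside $U$, and $Y'_j$ splits no cell outside $U'$;
\item $\psi(Y_j\cap U)=Y'_j\cap U'$;
\item $Y_j$ is infinite if and only if $Y'_j$ is.
\end{enumerate}
The given isomorphism, with the trivial partitions, is a stage. We extend stages in two ways.

{\em Adding a cell.} Let $D\subset C\smallsetminus U$ be a cell. By (a) it lies in some $Y_j$. Then $Y'_j$ is infinite by (c), so it contains a cell $D'$ outside $U'$ by Lemma \ref{l_inf}. Extend $\psi$ by an isomorphism $D\to D'$. Conditions (a)--(c) still hold.

{\em Refining by a set $W\in A|_C$.} First add to $U$ the finitely many cells split by $W$. For each cell $D\subset U$, the set $\psi(W\cap D)$ is the trace on $\psi(D)$ of some $Z_D\in A'|_{C'}$. By (L2) and (L3), we can shrink $Z_D$, keeping this trace, so that it misses the other cells of $U'$ and splits no cell other than $\psi(D)$. The union $Z$ of the $Z_D$ then satisfies $Z\cap U'=\psi(W\cap U)$ and splits no cell outside $U'$.

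For each $j$ we define a subset $P_j$ of $Y'_j$. If $Y_j\cap W$ is finite, it lies in $U$, because cells are infinite and it splits none outside $U$. We then put $P_j=\psi(Y_j\cap W)$. Otherwise, if $Y_j\smallsetminus W$ is finite, we similarly put $P_j=Y'_j\smallsetminus\psi(Y_j\smallsetminus W)$. If both sets are infinite, then $Y'_j$ contains two cells outside $U'$. By (L3) and (a), these lie in disjoint sets $Q_1,Q_2\in A'|_{C'}$ that are unions of cells and are contained in $Y'_j\smallsetminus U'$. We put
\[P_j=\big((Y'_j\cap Z)\cup Q_1\big)\smallsetminus Q_2.\]
Now replace each $Y_j$ by the two parts $Y_j\cap W$ and $Y_j\smallsetminus W$, and each $Y'_j$ by $P_j$ and $Y'_j\smallsetminus P_j$. In all three cases (a)--(c) are preserved.

Both operations can also be performed starting from $C'$. By (L1), we can carry out a sequence of them that treats every cell of $C$ and of $C'$, and every member of $A|_C$ and of $A'|_{C'}$. The union of the maps is a bijection $\psi:C\to C'$, mapping cells isomorphically onto cells. By (b), applied at all later stages, $\psi(Y_j)=Y'_j$ for the parts of every stage. Each member of either algebra is a union of parts of some stage. So $\psi$ is an isomorphism.

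\smallskip
{\em Step 3: conclusion.} By induction, Steps 1 and 2 show that the assumption of Step 2 holds for all $n\ge1$. Fix base points in $X$ and $X'$, and let $C_n$ and $C'_n$ be the $n$-cells containing them. We obtain isomorphisms $C_n\to C'_n$, each extending the previous one. Their union is a bijection $X\to X'$, which maps $n$-cells isomorphically onto $n$-cells for every $n\ge1$. The conditions in (L2) for $n=1$ imply those for $n=0$, since a member of $A|_C$ splits finitely many $0$-cells. Hence the bijection carries $A$ onto $A'$.
\end{proof}

\section{The six spaces: proof of Theorems \ref{t_main} and \ref{t_coarse}}\label{s_six}

In this section $X$ is a boundedly finite, coarsely homogeneous metric space. Let $f,f'$ be as in Definition \ref{d_hom}. Then
\begin{equation}\label{e_proper}
d(u,v)\le\varphi\big(d(f(u),f(v))\big)+2\varphi(0)\qquad(u,v\in X),
\end{equation}
and likewise for $f'$. In particular both maps have finite fibers. Moreover $f$ sends pairs in $\partial_rf^{-1}(Z)$ to pairs in $\partial_{\varphi(r)}Z$. So preimages of commensurated sets are commensurated, and $u\sim_rv$ implies $f(u)\sim_{\varphi(r)}f(v)$. The same holds for $f'$.

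\begin{lem}\label{l_unif}
\begin{enumerate}
\item\label{unif1} If some $r$-block is infinite, then all $\varphi(r)$-blocks are infinite.
\item\label{unif2} Suppose that no block equals $X$. Then for every $r$ there is $R$ such that every closed ball of radius $R$ meets at least two $r$-blocks.
\end{enumerate}
\end{lem}
\begin{proof}
If $f(x)=y$, then $f$ maps the $r$-block of $x$ into the $\varphi(r)$-block of $y$, with finite fibers. This gives (\ref{unif1}).

For (\ref{unif2}), choose $x\not\sim_{\varphi(r)}x'$ and put $R=\varphi(d(x,x'))$. Given $y$, take $f,f'$ with $f(x)=y$. Then $d(y,f(x'))\le R$. If $f(x)\sim_rf(x')$, then $f'f(x)\sim_{\varphi(r)}f'f(x')$. As $f'f$ moves points by at most $\varphi(0)\le\varphi(r)$, this would give $x\sim_{\varphi(r)}x'$.
\end{proof}

There are three cases to consider. The first is the source of the space $\Omega$.

\begin{prop}\label{p_omega}
If some block is infinite and no block equals $X$, then $(X,A(X))$ admits a layering.
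\end{prop}
\begin{proof}
By Lemma \ref{l_unif} there are $r_0<r_1<\cdots$, tending to infinity, such that all $r_0$-blocks are infinite and every closed ball of radius $r_{n+1}$ meets two $r_n$-blocks. Take the $r_n$-blocks as $n$-cells. Then (L3) holds by definition. Lemma \ref{l_block} gives (L1) and the forward implication in (L2).

Conversely, let $Y$ satisfy the conditions of (L2). Each pair in $\partial_{r_n}Y$ lies in one of the finitely many $n$-cells split by $Y$. On each of these cells $Y$ agrees with a commensurated set. So $\partial_{r_n}Y$ is finite for all $n$, and $Y\in A(X)$.

For (L4), let $Y\in A(X)$, let $C$ be an $(n+1)$-cell, and suppose that $Y\cap C$ lies in an $n$-cell $D$. Every $y\in Y\cap C$ is within distance $r_{n+1}$ of some $y'\notin D$. Then $y'\in C\smallsetminus D$, so $(y,y')\in\partial_{r_{n+1}}Y$. Hence $Y\cap C$ is finite.
\end{proof}

The second case is an adaptation of the translation argument of Freudenthal and Hopf.

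\begin{prop}\label{p_cantor}
If $X$ is a single $r$-block for some $r$, then $\E(X)$ has at most two points or is a Cantor space.
\end{prop}
\begin{proof}
By Lemma \ref{l_block}, $A(X)$ is countable. Suppose that there are at least three ends, so that $X$ has a partition into infinite commensurated sets $Z_1,Z_2,Z_3$. It suffices to show that every infinite $Y\in A(X)$ contains two disjoint infinite commensurated sets.

Fix $o\in X$. For $y\in X$, take $f,f'$ with $f(y)=o$ and put $Z_i^y=f^{-1}(Z_i)$. These three commensurated sets partition $X$. They are infinite, because $f'(z)\in Z_i^y$ for all but finitely many $z\in Z_i$. By (\ref{e_proper}), for every $s$ there is a number $\rho(s)$, independent of $y$, such that all points occurring in $\partial_sZ_i^y$ are within distance $\rho(s)$ of $y$.

Let $F$ be a nonempty finite set containing the points that occur in $\partial_rY$, and let $s=\diam F$. For all but finitely many $y\in Y$, the closed ball of radius $\rho(s)$ around $y$ misses $F$, and the closed ball of radius $\rho(r)$ lies in $Y$. Fix such a $y$. Then no $Z_i^y$ splits $F$, so we may assume that $F\subset Z_1^y$.

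Let $i\in\{2,3\}$ and suppose that $(u,v)\in\partial_r(Z_i^y\smallsetminus Y)$. If $v\in Y$, then $u\in F\subset Z_1^y$, which is absurd. Otherwise $(u,v)\in\partial_rZ_i^y$, so $u\in Y$, which is absurd too. Thus $\partial_r(Z_i^y\smallsetminus Y)=\emptyset$. Since $X$ is an $r$-block and $Z_i^y\smallsetminus Y\neq X$, this set is empty. So $Y$ contains $Z_2^y$ and $Z_3^y$.
\end{proof}

For the third case, recall that the {\em $r$-components} of a metric space are the classes of the equivalence relation generated by $d(x,y)\le r$. By \cite[Theorem 5]{BZ}, any two metric spaces with the following properties are coarsely equivalent:
\begin{itemize}
\item for every $r$, the $r$-components have uniformly bounded diameter;
\item for some $\delta>0$, the number of $\delta$-components inside an $r$-component is uniformly bounded for each $r\ge\delta$, and its minimum tends to infinity with $r$.
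\end{itemize}

\begin{prop}\label{p_pi}
If $X$ is infinite and all blocks are finite, then $\E(X)$ is homeomorphic to $\Pi$.
\end{prop}
\begin{proof}
Each $r$-component lies in an $r$-block, so it is finite and hence commensurated. It follows that $r$-components and $r$-blocks coincide.

Fix $o\in X$, and let $D$ be its $\varphi(r)$-block. Given an $r$-block $C$, take $f,f'$ with $o\in f(C)$. Then $f(C)\subset D$, so $C$ lies within distance $\varphi(0)$ of $f'(D)$. Put $\delta=2\varphi(0)$. Then $\diam C\le\varphi(\diam D)+\delta$, and $C$ meets at most $|D|$ of the $\delta$-components. By repeated use of Lemma \ref{l_unif}(\ref{unif2}), for each $k$ there is $r$ such that every $r$-block contains at least $2^k$ of the $\delta$-blocks. So $X$ has the two properties above. The group $\bigoplus_\N\Z/2\Z$ has them as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t_main} and \ref{t_coarse}]
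In a countable group with the metric (\ref{e_metric}), the $n$-components are the right cosets of $\langle K_n\rangle$. So all blocks are finite if and only if the group is locally finite. The group $F_\infty$ is not locally finite, and $\Omega$ is not metrizable. By Proposition \ref{p_cantor}, $F_\infty$ therefore satisfies the hypothesis of Proposition \ref{p_omega}. By Theorem \ref{t_layer}, every $X$ satisfying that hypothesis has a bijection onto $F_\infty$ carrying $A(X)$ onto $A(F_\infty)$. Its space of ends is thus homeomorphic to $\Omega$.

Propositions \ref{p_cantor} and \ref{p_pi} cover all remaining spaces. The six types are distinct, because $\Pi$ is not separable while $\Omega$ is separable and not metrizable (Theorem \ref{t_cor}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_omega}]
Take a layering of $(F_\infty,A)$, where $A=A(F_\infty)$, and an infinite set $Y\in A$. By (L2), after removing finitely many points from $Y$ we may assume that its trace on each $0$-cell is empty or infinite. The nonempty traces of the cells on $Y$ then form a layering of $(Y,A|_Y)$. Indeed, all four axioms are inherited, because $Y\in A$ and $Y$ splits only finitely many cells of each level. Theorem \ref{t_layer} gives the first assertion.

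If (1) holds, then $\E(G)$ is a Cantor space or is homeomorphic to $\Omega$. For a $1$-cell $C$ of $F_\infty$, the algebra $A|_C$ modulo finite sets is a quotient of $B(F_\infty)$. It is countably infinite by (L1) and Lemma \ref{l_inf}. So (2) holds. Pulling back an exhaustion by finite subalgebras shows that (2) implies (3). Finally, (3) fails when $B(G)$ is finite, and also when $G$ is locally finite \cite[\S 1.3]{Cor}.
\end{proof}

\section{The alternative for arbitrary groups: proof of Theorem \ref{t_tame}}\label{s_tame}

Boolean homomorphisms are unital, and $[Y]$ denotes the class in $B(G)$ of $Y\in A(G)$. We write $\beta I$ for the set of ultrafilters on a set $I$. We use the fact that a power set algebra $2^I$ is never the union of an increasing sequence of proper subalgebras \cite{Kop}. Call a homomorphism $\iota:2^I\to B$ {\bf complete} if every nonzero element of $B$ has nonzero meet with some $\iota(\{i\})$.

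\begin{lem}\label{l_lift}
Let $G$ be a group with an element $a$ of infinite order.
\begin{enumerate}
\item\label{lift1} For every homomorphism $\iota:2^I\to B(G)$ there is an almost invariant map $F:G\to\beta I$, with infinite nonempty fibers, such that $\iota(M)=[\{x:M\in F(x)\}]$ for all $M\subset I$.
\item\label{lift2} The complete homomorphisms $2^I\to B(G)$ are exactly the maps $M\mapsto[F^{-1}(M)]$ with $F:G\to I$ almost invariant.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a representative $g$ of each right coset of $\langle a\rangle$, and cut the coset into the {\em half-lines} $\{a^ng:n\ge0\}$ and $\{a^ng:n<0\}$. Let $Y\in A(G)$. As $aY\tu Y$ is finite, $Y$ splits only finitely many half-lines, and meets each half-line in a finite or cofinite subset. Let $\sigma([Y])$ be the union of the half-lines that it meets in a cofinite subset. Then $\sigma:B(G)\to A(G)$ is a homomorphism, and $\sigma([Y])\tu Y$ is finite.

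For (\ref{lift1}), put $F(x)=\{M\subset I:x\in\sigma(\iota(M))\}$. This is an ultrafilter on $I$, and $F$ is constant on half-lines. Suppose that $F(gx_k)\ne F(x_k)$ for some $g$ and for distinct $x_0,x_1,\dots$. Let $P_n$ be the subalgebra of $2^I$ on which $F(gx_k)$ and $F(x_k)$ agree for all $k\ge n$. These subalgebras are proper and increase with $n$. Their union is $2^I$, because each $\sigma(\iota(M))$ is commensurated. This is impossible, so $F$ is almost invariant.

Suppose that $\iota$ is complete. Each nonempty fiber of $F$ is infinite and commensurated, so it meets some $\sigma(\iota(\{i\}))$. Hence all values of $F$ are principal, and $\iota$ has the form stated in (\ref{lift2}). Conversely, let $F:G\to I$ be almost invariant and let $Y\in A(G)$ be infinite. Then $Y$ contains a cofinite subset of some half-line, and $F$ is eventually constant along this half-line. So $Y\cap F^{-1}(i)$ is infinite for some $i$.
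\end{proof}

\begin{proof}[Proof of Theorem \ref{t_tame}]
By Stone duality, a continuous map onto $\beta\N$ amounts to an embedding $\iota:2^\N\to B(G)$. If $G$ is not tamely-ended, it has an almost invariant map onto $\N$ with infinite fibers. As in \cite{Cor}, taking preimages gives such an embedding.

Conversely, let $\iota$ be an embedding. Then $G$ has infinitely many ends. By \cite[Theorem IV.6.10]{DD}, either $G$ is countable and Theorem \ref{t_cor} applies, or $G$ has an element of infinite order. In the latter case Lemma \ref{l_lift}(\ref{lift1}) provides an almost invariant map. Its image is infinite because $\iota$ is injective.
\end{proof}

\section{Many spaces of ends: proof of Theorem \ref{t_many}}\label{s_many}

\subsection{Cocycles and free factors}

Identify the group ring $(\Z/2\Z)[G]$ with the set of finite subsets of $G$. A {\em cocycle} is a map $z:G\to(\Z/2\Z)[G]$ with $z(gh)=z(g)+gz(h)$. The commensurated sets $Y$ with $1\notin Y$ correspond bijectively and additively to the cocycles, by
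\[z(g)=gY\tu Y,\qquad Y=\{x:x\in z(x)\}.\]
A cocycle on a free product can be prescribed freely on the factors.

For a subgroup $H$ of $G$, let $B^H\subset B(G)$ be the subalgebra of classes of left $H$-invariant commensurated sets. Call $H$ {\bf pinned} if it has a finite subset $\Phi$ such that every cocycle vanishing on $\Phi$ vanishes on $H$. Equivalently, every $\Phi$-invariant commensurated set is $H$-invariant.

For $Z\subset G$, let $\Lim(Z)$ be the set of ends all of whose members meet $Z$. It is the Stone dual of $A(G)|_Z$ modulo finite sets. If $H$ is one-ended, $\Lim(H)$ is therefore a point. If $H$ is a free factor, then $A(G)|_H=A(H)$, by extension of cocycles, and so $\Lim(H)=\E(H)$ (see also \cite[Proposition 5.6]{Cor}). The right action of $G$ on $B(G)$ preserves each $B^H$, and $\Lim(Zg)=\Lim(Z)g$.

Given a subalgebra $N$ of $B(G)$, the {\bf $N$-class} of an end is the set of ends that no member of $N$ separates from it.

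\begin{lem}\label{l_factor}
Let $G=H\ast L$. Then $\Lim(Hg)\cap\Lim(Lg')=\emptyset$ for all $g,g'\in G$. If $H$ is infinite and pinned, then moreover:
\begin{enumerate}
\item\label{fac1} every commensurated set splits only finitely many cosets $Hg$;
\item\label{fac2} each $\Lim(Hg)$ is a $B^H$-class, and all other $B^H$-classes are singletons.
\end{enumerate}
\end{lem}
\begin{proof}
In the Bass--Serre tree, each $x\in G$ is an edge joining $Hx$ to $Lx$. Consider the set formed by $x$ and the edges on the side of $Hx$. It splits no coset of $H$. It splits only one coset of $L$ at most, namely $Lx$, which it meets in $\{x\}$. So it is commensurated and $H$-invariant. Choosing $x$ between the vertices $Hg$ and $Lg'$ gives the first assertion. We also see that $H$-invariant commensurated sets separate the cosets of $H$.

Let $\Phi$ pin $H$, and let $Y\in A(G)$. Only finitely many cosets of $H$ meet $\bigcup_{h\in\Phi}(hY\tu Y)$. Any other coset $Hg$ lies in an $H$-invariant commensurated set $Z$ that misses all of them. Then $Y\cap Z$ is $\Phi$-invariant, hence $H$-invariant. So $Y$ does not split $Hg$, which proves (\ref{fac1}).

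An $H$-invariant commensurated set belongs to an end in $\Lim(Hg)$ if and only if it contains $Hg$. So $\Lim(Hg)$ lies in one $B^H$-class. Let $p\notin\Lim(Hg)$, and choose $Y\in p$ disjoint from $Hg$. Add to $Y$ an $H$-invariant commensurated set that contains the cosets split by $Y$ and misses $Hg$. The result is an $H$-invariant set $Z_g\in p$ disjoint from $Hg$. Thus $\Lim(Hg)$ is a whole class.

Finally, let $p$ lie in no $\Lim(Hg)$, and let $Y\in p$. Intersecting $Y$ with the sets $Z_g$, for the finitely many cosets $Hg$ that it splits, gives an $H$-invariant member of $p$ contained in $Y$. So the class of $p$ is $\{p\}$.
\end{proof}

We write $[a,c]=a^{-1}c^{-1}ac$.

\begin{lem}\label{l_comm}
Let $z$ be a cocycle on $G$.
\begin{enumerate}
\item If $c$ has infinite order and $z(c)=0$, then $z$ vanishes on the centralizer of $c$.
\item If $a,c$ freely generate a free group of rank two and $z([a,c])=0$, then $z(a)=z(c)=0$.
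\end{enumerate}
\end{lem}
\begin{proof}
Whenever $z([a,c])=0$, we have $z(ac)=z(ca)$, that is,
\[(1+a)z(c)=(1+c)z(a).\]
In (1), if $a$ commutes with $c$, this shows that the finite set $z(a)$ is $c$-invariant, hence empty. In (2), the graph on $G$ with edges $\{x,ax\}$ and $\{x,cx\}$ is a forest. The edges $\{x,ax\}$ for $x\in z(c)$ and $\{x,cx\}$ for $x\in z(a)$ form a finite subgraph. The equation says that all its degrees are even, so it has no edge.
\end{proof}

\begin{rem}\label{r_kurosh}
Kurosh's group $\Gamma$ has generators $a_n$ ($n\ge0$) and $b_n$ ($n\ge1$), and relations $a_{n-1}=a_nb_na_n^{-1}b_n^{-1}$. It is the increasing union of the free groups on $a_n,b_1,\dots,b_n$. By Lemma \ref{l_comm}(2), a cocycle on $\Gamma$ is determined by its value at $a_0$. So $\E(\Gamma)$ is metrizable. But $\Gamma$ is not a free product of freely indecomposable groups \cite{Kur}. Hence a countable torsion-free group with a metrizable space of ends need not have finite Kurosh rank.
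\end{rem}

\subsection{Ladder groups}

Let $\Lambda$ be a rooted tree in which every node $s$ has finite depth $|s|$. We order it so that the root is the least element. A {\em subtree} is a nonempty downward closed set, and $[s]$ is the path from the root to $s$. Fix a set of infinite branches of $\Lambda$, called {\bf ladders}. The node of depth $n$ on a ladder $\eta$ is denoted by $\eta_n$. A subtree is {\bf bounded} if it is a finite union of ladders and paths $[s]$.

For each node $s$, take a free abelian group $C_s$ of rank at least two and an element $c_s\in C_s\smallsetminus\{1\}$. The {\bf ladder group} $G$ is obtained from the free product $P$ of the $C_s$ by adding generators $a_{\eta,n}$, for all ladders $\eta$ and all $n\ge0$, subject to
\[a_{\eta,n}=[a_{\eta,n+1},c_{\eta_n}].\]
It is the direct limit over $n$ of the free products of $P$ with the free group on $(a_{\eta,n})_\eta$. The transition maps are injective. Indeed, by normal forms, $P$ and the elements $a_{\eta,n+1}^{-1}c_{\eta_n}a_{\eta,n+1}$ generate the free product of $P$ with the free group on these elements. Consequently $G$ is torsion-free, it contains the $C_s$, and each pair $a_{\eta,n+1},c_{\eta_n}$ generates a free group of rank two.

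We need three kinds of subgroups, attached to a subtree $b$, to a node $t$, and to a ladder $\eta$ with an integer $n$:
\begin{align*}
G_b&=\langle C_s,\ a_{\eta,m}\ :\ s\in b,\ \eta\subset b,\ m\ge0\rangle,\\
G^t&=\langle C_s,\ a_{\eta,m}\ :\ s\ge t,\ \eta_m\ge t\rangle,\\
K_{\eta,n}&=\langle C_{\eta_m},\ a_{\eta,m}\ :\ m\ge n\rangle\ \subset\ G^{\eta_n}.
\end{align*}
Let $b^+$ be the set of minimal nodes outside $b$. For each ladder $\eta\not\subset b$, use the relations to eliminate the finitely many generators $a_{\eta,m}$ with $\eta_m\in b$. The remaining presentation falls into independent parts, so that
\begin{equation}\label{e_dec1}
G=G_b\ast\bigast_{t\in b^+}G^t,
\end{equation}
and $G_b$ is the ladder group of $b$ with the ladders it contains. If $b$ is bounded and $n$ is large, applying (\ref{e_dec1}) inside $G_b$ gives a finite free product
\begin{equation}\label{e_dec2}
G_b=\Big(\bigast_{s\in b,\ |s|<n}C_s\Big)\ast\Big(\bigast_{\eta\subset b}K_{\eta,n}\Big).
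\end{equation}
By Lemma \ref{l_comm}, $C_s$ is pinned by $\{c_s\}$ and $K_{\eta,n}$ is pinned by $\{a_{\eta,n}\}$. So, for bounded $b$, the group $G_b$ and all the factors in (\ref{e_dec2}) are infinite pinned free factors of $G$.

For a node $t$ other than the root, put $H_t=G_{\{s\,:\,s\not\ge t\}}$. Then $G=H_t\ast G^t$. If $t\in b^+$, then $H_t$ contains the product of the factors of (\ref{e_dec1}) other than $G^t$. It equals this product, as one sees by applying the retraction $G\to H_t$ that kills $G^t$.

\subsection{Recognizing bounded subtrees}

Call a subalgebra $N$ of a Boolean algebra $B$ {\bf large} if, for every set $I$ and every complete homomorphism $\iota:2^I\to B$, there is a finite $I_0\subset I$ such that $\iota(M)\in N$ for all $M\subset I\smallsetminus I_0$. This notion depends only on the Boolean algebra, so homeomorphisms between spaces of ends preserve it.

\begin{prop}\label{p_large}
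Let $G$ be a ladder group. A subalgebra $N$ of $B(G)$ is large if and only if it contains $B^{G_b}$ for some bounded subtree $b$.
\end{prop}
\begin{proof}
Let $b$ be bounded, and let $\Phi$ pin $G_b$. By Lemma \ref{l_lift}, a complete homomorphism comes from an almost invariant map $F:G\to I$. Let $I_0$ be the finite set of values $F(x)$ and $F(gx)$, for those $g\in\Phi$ and $x\in G$ with $F(gx)\ne F(x)$. If $M\cap I_0=\emptyset$, then $F^{-1}(M)$ is $\Phi$-invariant, hence $G_b$-invariant. So every subalgebra containing $B^{G_b}$ is large.

Conversely, let $N$ be large. Say that a cocycle {\em lies in $N$} if the class of the corresponding set does; such cocycles form an additive group. Call a family $(z_j)_{j\in J}$ of cocycles {\em null} if, for each $g$, we have $z_j(g)=0$ for all but finitely many $j$. It suffices to check this on generators. We first prove:
\begin{itemize}
\item[$(*)$] for every null family there is a finite $J_0\subset J$ such that $\sum_{j\in J'}z_j$ lies in $N$ for all $J'\subset J\smallsetminus J_0$.
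\end{itemize}
The formula $F(x)=\{j:x\in z_j(x)\}$ defines a map from $G$ to the set $I$ of finite subsets of $J$. It is almost invariant, since $F(g^{-1}x)\neq F(x)$ only for $x$ in the finite set $\bigcup_jz_j(g)$. Lemma \ref{l_lift} and the largeness of $N$ provide a finite $I_0\subset I$. Let $J_0$ be the union of its members. The cocycle $\sum_{j\in J'}z_j$ corresponds to $F^{-1}(M)$, where $M$ consists of the finite sets meeting $J'$ in an odd number of points. If $J'$ misses $J_0$, then $M$ misses $I_0$. This proves $(*)$.

Let $e$ consist of the root and of the other nodes $t$ for which some cocycle vanishing on $H_t$ does not lie in $N$. It is a subtree, because $H_t$ increases with $t$.

{\em Every cocycle $z$ vanishing on $G_e$ lies in $N$.} For $t\in e^+$, let $z_t$ agree with $z$ on $G^t$ and vanish on the other factors of (\ref{e_dec1}), taken for the subtree $e$. This is a null family with sum $z$. Each $z_t$ vanishes on $H_t$, and so lies in $N$ because $t\notin e$. By $(*)$, so does $z$.

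{\em The tree $e$ has no infinite antichain.} Otherwise, for each $t$ in the antichain, choose a cocycle vanishing on $H_t$ and not lying in $N$. Each generator of $G$ belongs to $H_t$ for all but at most one of these $t$. So the family is null, contradicting $(*)$.

It follows that $e$ has finitely many maximal chains. Indeed, $e$ is finitely branching. If it had infinitely many maximal chains, we could follow a branch all of whose nodes lie on infinitely many of them. The children leaving this branch would form an infinite antichain.

Let $e(n)$ be the union of those maximal chains of $e$ that are finite or are ladders, together with the nodes of $e$ of depth $\le n$. Then $e(n)$ is bounded, and $G_e$ is the increasing union of the $G_{e(n)}$. Suppose that $N$ contains no $B^{G_{e(n)}}$. For each $n$, choose a cocycle $z_n$ vanishing on $G_{e(n)}$ and not lying in $N$. After subtracting a cocycle that vanishes on $G_e$, we may assume that $z_n$ also vanishes on all $G^t$ with $t\in e^+$. Then $(z_n)$ is null, which again contradicts $(*)$.
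\end{proof}

For a bounded subtree $b$, put
\[\Sigma_b=\bigcup_{g\in G}\Lim(G_bg).\]
If $b$ has at least two nodes, then $\Lim(G_b)$ has at least two points. By Lemma \ref{l_factor}, $\Sigma_b$ is then the union of the $B^{G_b}$-classes that are not singletons. Since $\Sigma_b$ increases with $b$, Proposition \ref{p_large} has the following consequence.

\begin{cor}\label{c_sigma}
A homeomorphism between the spaces of ends of two ladder groups maps each $\Sigma_b$, with $b$ bounded, into some $\Sigma_{b'}$ with $b'$ bounded.\qed
\end{cor}

\subsection{Labels of ends}

The {\em character} of a point in a space is the least cardinal of a neighborhood base at that point. For an end $p$ of a ladder group, let $\chi(p)$ be the supremum, over all large subalgebras $N$, of the character of $p$ in its $N$-class. This cardinal is preserved by homeomorphisms. Character can only decrease on passing to a subspace. So, by Proposition \ref{p_large}, it suffices to take $N=B^{G_b}$, for the bounded $b$ containing any given bounded subtree.

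Each $C_s$ is one-ended. Let $p_s$ be the unique point of $\Lim(C_s)$.

\begin{lem}\label{l_label}
We have $\chi(p_s)=|C_s|$, and $p_s\in\Sigma_b$ if and only if $s\in b$. More generally, every end $p$ with $\chi(p)$ uncountable has a {\bf label} $\ell(p)$ such that, for all bounded $b$,
\[p\in\Sigma_b\iff\ell(p)\subset b.\]
The label is either a path $[s]$ with $|C_s|=\chi(p)$, or a ladder.
\end{lem}
\begin{proof}
Let $b$ be bounded with at least two nodes, and take a decomposition (\ref{e_dec2}) with $n\ge2$. Let $T$ be the tree whose vertices are the elements of $G_b$ and the right cosets of the factors, with each element joined to the cosets containing it. For a vertex $v$, call the set of group elements in a component of $T\smallsetminus\{v\}$ a {\em direction} at $v$. A direction splits just one coset, and meets it in one point or in all but one point. So directions are commensurated in $G_b$. They are infinite, since there are at least two factors and all are infinite.

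By Lemma \ref{l_factor}, a set $Y\in A(G_b)$ splits only finitely many cosets. It does not split a direction whose component contains none of these cosets. We use this to compute the character of a point $p$ in $\Lim(G_b)=\E(G_b)$, in two situations.

{\em Suppose that $p\in\Lim(v)$ for a vertex $v=C_sg$.} There are $|C_s|$ directions at $v$. Each meets $v$ in one point, so none belongs to $p$. Every $Y\in p$ contains a cofinite subset of $v$, and hence all but finitely many directions at $v$. So the complements of finite unions of these directions form a base at $p$. In any base, each direction has finite intersection with some member, and each member serves only finitely many directions. The character is therefore $|C_s|$. As $b$ can be taken arbitrarily large, this proves that $\chi(p_sg)=|C_s|$ for all $s$ and $g$.

{\em Suppose that $p\notin\Lim(v)$ for every coset $v$.} Given a coset $v$, some $Y\in p$ misses $v$, and so meets only finitely many directions at $v$. Hence exactly one direction at $v$ belongs to $p$. The same holds at the other vertices, which have finite degree. Following these directions from any vertex gives a ray in $T$; there is no backtracking, because the two sides of an edge are disjoint. Given $Y\in p$, the chosen directions far enough along the ray are not split by $Y$, and so are contained in $Y$. Thus $p$ has countable character.

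Now let $\chi(p)$ be uncountable. Then $p$ has uncountable character in its $B^{G_b}$-class, for some bounded $b$ with at least two nodes. By Lemma \ref{l_factor}, this class is a right translate of $\Lim(G_b)$. Right translations preserve $\chi$ and all the sets $\Sigma_{b'}$, so we may assume that $p\in\Lim(G_b)$. The second situation is excluded for every large $n$. So one of the following holds:
\begin{itemize}
\item $p=p_sg$ for some $s$ and $g$, and we put $\ell(p)=[s]$;
\item there is a ladder $\eta$ such that, for infinitely many $n$, $p\in\Lim(K_{\eta,n}g_n)$ for some $g_n$, and we put $\ell(p)=\eta$.
\end{itemize}
In both cases $p\in\Sigma_{\ell(p)}$, so $p\in\Sigma_{b'}$ whenever $\ell(p)\subset b'$. Suppose that $\ell(p)\not\subset b'$. Then there is a node $t\notin b'$ such that $p\in\Lim(G^tg)$ for some $g$: take $t=s$ in the first case, and $t=\eta_n$ for a suitable large $n$ in the second. Since $G_{b'}\subset H_t$ and $G=H_t\ast G^t$, Lemma \ref{l_factor} gives $p\notin\Sigma_{b'}$. This last argument applies to every $p_s$, whatever the cardinal of $C_s$.
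\end{proof}

\subsection{Recovering stationary sets}

Let $\kappa$ be uncountable, and let $R$ be the set of regular uncountable cardinals $\le\kappa$. Then $\sum_{\lambda\in R}\lambda=\kappa$.

For $\lambda\in R$, let $\Lambda_\lambda$ be the set of finite sequences $(\lambda,\alpha_1,\dots,\alpha_m)$ with $m\ge0$ and all $\alpha_i<\lambda$. We call the $\alpha_i$ the {\em entries} of the sequence. Let $\Lambda$ consist of the empty sequence and all the $\Lambda_\lambda$, ordered by extension. Take $C_s$ of rank $\lambda$ for $s\in\Lambda_\lambda$, and of rank two at the root.

Let $W_\lambda$ be the stationary set of ordinals $\delta<\lambda$ of cofinality $\omega$. For each $\delta\in W_\lambda$, fix a strictly increasing sequence $(\delta_n)_{n\ge1}$ with supremum $\delta$. Let $\eta^{\lambda,\delta}$ be the branch formed by the finite initial segments of $(\lambda,\delta_1,\delta_2,\dots)$. Given a family $S=(S_\lambda)_{\lambda\in R}$ with $S_\lambda\subset W_\lambda$, let $G(S)$ be the ladder group whose ladders are the $\eta^{\lambda,\delta}$ with $\lambda\in R$ and $\delta\in S_\lambda$. It is torsion-free and has cardinal $\kappa$.

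\begin{prop}\label{p_stat}
If $\E(G(S))$ and $\E(G(S'))$ are homeomorphic, then $S_\lambda\smallsetminus S'_\lambda$ is non-stationary in $\lambda$ for every $\lambda\in R$.
\end{prop}
\begin{proof}
Let $h:\E(G(S))\to\E(G(S'))$ be a homeomorphism. We write $\Sigma_b$ and $\Sigma'_b$ for the sets associated with the two groups. By Corollary \ref{c_sigma}, we can assign to each $S$-bounded subtree $b$ an $S'$-bounded subtree $u(b)$, and to each $S'$-bounded subtree $b'$ an $S$-bounded subtree $v(b')$, so that
\[h(\Sigma_b)\subset\Sigma'_{u(b)},\qquad h^{-1}(\Sigma'_{b'})\subset\Sigma_{v(b')}.\]

Fix $\lambda\in R$. For a countable subtree $b$, let $\hgt(b)$ be the supremum of the entries of the nodes in $b\cap\Lambda_\lambda$. It is less than $\lambda$. For $s\in\Lambda_\lambda$ we have $\chi(h(p_s))=\lambda$, so $h(p_s)$ has a label $\ell_s$. Since $\lambda$ is regular and uncountable, there is a closed unbounded set of ordinals $\delta<\lambda$ such that:
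\begin{enumerate}[(i)]
\item $\hgt(\ell_s)<\delta$ and $\hgt(v(\ell_s))<\delta$ for every $s\in\Lambda_\lambda$ with all entries $<\delta$;
\item $\hgt(v(\eta^{\lambda,\gamma}))<\delta$ for every $\gamma\in S'_\lambda$ with $\gamma<\delta$.
\end{enumerate}
We show that every $\delta\in S_\lambda$ in this set belongs to $S'_\lambda$.

Put $\eta=\eta^{\lambda,\delta}$, and for $n\ge1$ write $\ell(n)=\ell_{\eta_n}$. Since $p_{\eta_n}\in\Sigma_\eta$, all the $\ell(n)$ are contained in $u(\eta)$. Next, if an $S'$-bounded subtree $b'$ contains $\ell(n)$, then $h(p_{\eta_n})\in\Sigma'_{b'}$, and so $\eta_n\in v(b')$. Therefore
\begin{equation}\label{e_key}
\text{if $b'$ contains $\ell(n)$ for infinitely many $n$, then }\hgt(v(b'))\ge\delta.
\end{equation}
By (i) and (\ref{e_key}), the sequence $(\ell(n))$ takes each value only finitely often.

The subtree $u(\eta)$ contains finitely many ladders, and they cover all but finitely many of its nodes. So infinitely many of the $\ell(n)$ are distinct finite paths along a single ladder $\eta'$ of $G(S')$. By Lemma \ref{l_label}, these paths end at nodes $t$ with $|C_t|=\lambda$, that is, in $\Lambda_\lambda$. Hence $\eta'=\eta^{\lambda,\gamma}$ for some $\gamma\in S'_\lambda$. The paths exhaust $\eta'$, so (i) gives $\gamma=\hgt(\eta')\le\delta$. By (\ref{e_key}) we have $\hgt(v(\eta'))\ge\delta$, so (ii) rules out $\gamma<\delta$. Thus $\delta=\gamma\in S'_\lambda$.
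\end{proof}

\begin{proof}[Proof of Theorem \ref{t_many}]
For $\kappa=\aleph_0$, Theorem \ref{t_main} leaves five types, since an infinite group has at least one end. They are realized by $\Z^2$, $\Z$, $\Z\ast\Z$, $\bigoplus_\N\Z/2\Z$ and $F_\infty$.

Let $\kappa$ be uncountable. There are at most $2^\kappa$ groups of cardinal $\kappa$ up to isomorphism. For each $\lambda\in R$, partition $W_\lambda$ into $\lambda$ stationary sets, by Solovay's theorem \cite[Theorem 8.10]{Je}. Let $S_\lambda$ range over the unions of parts of this partition. This gives $\prod_{\lambda\in R}2^\lambda=2^\kappa$ families $S$. Any two of them differ by a stationary set at some $\lambda$. By Proposition \ref{p_stat}, the corresponding groups $G(S)$ have pairwise non-homeomorphic spaces of ends.
\end{proof}

\end{document}
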